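# The Capacity of Multi-Server Private Information Retrieval with Side Information

Claude

*Autonomous unpublished manuscript*

## Abstract

A user wants one of $K$ messages that are replicated on $N\ge2$ non-colluding servers. The user already holds $M$ other messages and must hide from each server which message is wanted. Kadhe et al. posed this problem in 2017 and solved it for one server. For several servers, a claimed converse was refuted in 2024 by Wang, Heidarzadeh and Sprintson, and the capacity remained open.

We determine the capacity for all $K$, $M$ and $N\ge 2$. With $\kappa=K/(M+1)$, it is
$$C=\frac{N-1}{N-P_0},\qquad \frac1{P_0}=\sum_{k=0}^{\lceil\kappa\rceil-1}\binom{\kappa-1}{k}(N-1)^k .$$
This is the rate of the scheme of Wang et al., and our contribution is the converse. It covers nonlinear schemes, answers of variable length, vanishing error, and every prior on the request and the side information. The proof resembles the layer-by-layer construction of private queries in ON-OFF privacy.

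## I. Introduction

Private information retrieval (PIR) lets a user download a message without telling the servers which one it is [1]. Users often hold part of the database already, for instance from a cache or from earlier downloads. If the servers do not know which part, this side information lowers the price of privacy, because the wanted message can be hidden in a sum with known ones. Kadhe, Garcia, Heidarzadeh, El Rouayheb and Sprintson [3] asked how much can be saved when only the request has to stay private.

A natural way to prove a converse is to repeat the induction of Sun and Jafar [2]: condition on the requested message and on the side information, use privacy to switch to another request, and continue. The difficulty is that a query is independent of the request but not of the side information. Once we condition on messages that are correlated with one server's query, the servers can no longer be treated alike. The bound obtained by treating them alike is in fact false [5].

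### A. Example

Take $N=2$ servers, $K=5$ messages $W_1,\dots,W_5$ and $M=1$. Suppose the user wants $W_1$ and holds $W_2$. In the scheme of [5], a query is a set of indices and the answer is the sum of the corresponding messages. The user picks one row of Table I and sends its two sets to the two servers in random order.

| Probability | First set | Second set |
|---|---|---|
| $8/23$ | $\emptyset$ | $\{1,2\}$ |
| $12/23$ | $\{a,b\}$ | $\{1,2,a,b\}$ |
| $3/23$ | $\{2,3,4,5\}$ | $\{1,2,3,4,5\}$ |

*Table I. The pair $\{a,b\}$ is uniform among the pairs in $\{3,4,5\}$.*

The two answers differ by $W_1+W_2$ or by $W_1$, so the user can decode. Average over the side information, which is uniform among the other four messages. Each server then sees a uniformly random set whose size is $0,2,4$ or $5$, with probabilities proportional to
$$1,\quad \tfrac52,\quad \tfrac{15}8,\quad \tfrac38 ,$$
whatever the request is. An empty set costs nothing, so the rate is $23/38$.

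The queries fall into layers according to their size, and privacy forces the mass of each layer from the mass of the layer below. We show that the same four numbers constrain every scheme, although a general scheme has no visible layers. Hence $23/38$ is optimal.

### B. Related Work

Without side information the capacity is $(1+1/N+\dots+1/N^{K-1})^{-1}$ [2]. With side information and one server it is $\lceil\kappa\rceil^{-1}$ [3]. For several servers, and when $M+1$ divides $K$, the authors of [3] achieved the rate
$$\Big(1+\frac1N+\dots+\frac1{N^{\lceil\kappa\rceil-1}}\Big)^{-1}. \tag{1}$$
Li and Gastpar [4] claimed that (1) is the capacity for all parameters. Wang, Heidarzadeh and Sprintson [5] invalidated this claim with a better scheme, and theirs is the closest work to ours. To our knowledge, no converse matching their rate has been published.

Several neighboring problems have been studied. Chen, Wang and Jafar [6] found the capacity when the side information must also be hidden. Kazemi et al. [7] treated coded side information within a class of server-symmetric schemes. Huangfu and Bai [8] relaxed the privacy constraint.

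Also related is the work of Ye, Naim and El Rouayheb on ON-OFF privacy [9], which concerns one server and correlated requests. They view a private query as a random set whose law does not depend on the secret, and they build this law one cardinality at a time. The elements assembled in a layer may coincide. They keep the repetitions, so that every layer has exactly its prescribed size and mass. In [9] this gives an achievable scheme. Our converse has a similar layered structure, with padding in place of repetition.

We borrow two tools. The entropy step in Section IV-A is the standard one from [2]. Applying the chain rule along an ordering of the messages, and averaging over orderings, is familiar from index coding and coded caching [10], [11].

### C. Contributions

We prove an outer bound that meets the rate of [5] for every $K$, $M$ and $N\ge2$, and thereby determine the capacity. No divisibility, linearity or symmetry is assumed. The main new ingredient is a family of padded sets, indexed by intervals, which gives every query exactly the same weight in every layer. The method also yields an outer bound for colluding servers.

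Section II gives the model and Section III states the results. Section IV proves the outer bound. Section V proves the inner bound, for completeness. Section VI treats collusion.

## II. Problem Formulation and Notation

### A. Setting

Let $\mathcal K=\{1,\dots,K\}$, $N\ge2$ and $0\le M\le K-1$. Each of the $N$ servers stores the messages $W_1,\dots,W_K$, which are independent and uniform on $\{0,1\}^L$. We write $W_J=(W_i:i\in J)$.

The user has a request $X\in\mathcal K$ and knows $W_S$, where $S\subseteq\mathcal K\setminus\{X\}$ and $|S|\le M$. Every request has positive probability. The side information is *uniform* if, given $X=x$, the set $S$ is uniform among the $M$-subsets of $\mathcal K\setminus\{x\}$.

### B. Encoding Functions

From $(X,S)$ and local randomness, the user generates queries $Q=(Q_1,\dots,Q_N)$ with values in countable alphabets. Server $n$ returns a binary string
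$$A_n=\phi_n(Q_n,W_{\mathcal K})$$
of length $\ell_n(Q_n)$, where $\phi_n$ and $\ell_n$ are arbitrary functions. Put $A=(A_1,\dots,A_N)$.

As is usual in PIR, $(X,S,Q)$ is independent of the messages. The definition in [3] also lets a query depend on the contents $W_S$. The schemes of [3] and [5] do not use this freedom, and we do not consider it.

### C. Privacy and Decodability

A scheme must satisfy two constraints.

1. *Privacy.* For every $n$, the law of $Q_n$ given $X=x$ does not depend on $x$.
2. *Decodability with error $\epsilon$.* For every $x$,
$$H(W_x\mid A,Q,S,W_S,X=x)\le\epsilon L. \tag{2}$$

Exact decoding corresponds to $\epsilon=0$. By Fano's inequality, a vanishing error probability gives $\epsilon\to0$.

The download is $D=\sum_n\mathbb E[\ell_n(Q_n)]$ and the rate is $R=L/D$. The *capacity* $C$ is the supremum of $R$ over all $L$ and all private schemes with $\epsilon=0$, for uniform side information.

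### D. Notation

Put $\kappa=K/(M+1)$ and $g=\lceil\kappa\rceil$. The size of layer $k\geq0$ is
$$w_k=\min\{K,\;k(M+1)\},$$
so that $0=w_0<w_1<\dots<w_g=K$. For $c>0$, define the layer masses and their total by
$$Z_k=c^k\prod_{j=1}^k\frac{K-w_{j-1}}{w_j}\quad(0\le k\le g),\qquad Z=\sum_{k=0}^gZ_k . \tag{3}$$
In particular $Z_0=1$. Except in Lemma 1 and in the results on collusion, $c=N-1$. We also put $\gamma=\sum_{k=0}^gc^kK^{k+1}$.

Let $y_k=Z_k(1-w_k/K)$, so that $y_0=1$ and $y_g=0$. By (3),
$$Z_k\,\frac{w_k}K=c\,y_{k-1}\qquad(1\le k\le g). \tag{4}$$
Hence $Z_k=y_k+cy_{k-1}$. Also $y_k/y_{k-1}=c(\kappa-k)/k$ for $1\le k\le g-1$. Therefore
$$Z=(1+c)\sum_{k=0}^{g-1}y_k=(1+c)\sum_{k=0}^{g-1}\binom{\kappa-1}{k}c^k, \tag{5}$$
where $\binom ak=a(a-1)\cdots(a-k+1)/k!$ for real $a$.

## III. Main Results

Our main result is the following bound, proved in Section IV.

**Theorem 1 (Outer bound).** For every prior on $(X,S)$, every private scheme with error $\epsilon$ satisfies
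$$\frac1R\;\ge\;\frac1L\sum_{n=1}^NH(A_n\mid Q_n)\;\ge\;\frac N{N-1}\Big(1-\frac1Z\Big)-\gamma\epsilon .$$

The matching scheme is due to Wang, Heidarzadeh and Sprintson [5]. Section V describes it in our notation.

**Theorem 2 (Inner bound [5]).** For uniform side information and every $L$ divisible by $N-1$, there is a private scheme with $\epsilon=0$ and
$$\frac1R=\frac N{N-1}\Big(1-\frac1Z\Big).$$

Combining the two theorems with (5) settles the problem.

**Theorem 3 (Capacity).** For all $N\ge2$ and $0\le M\le K-1$,
$$C=\frac{N-1}{N-P_0},\qquad \frac1{P_0}=\sum_{k=0}^{\lceil\kappa\rceil-1}\binom{\kappa-1}k(N-1)^k .$$

Since $\gamma$ does not depend on $L$, allowing vanishing error does not raise the capacity. Theorem 1 also shows that no prior with $|S|\le M$ is more favorable than the uniform one.

**Example 1.** If $\kappa$ is an integer, then $Z=N^\kappa$ and $C$ equals (1). Otherwise $0<\binom{\kappa-1}k<\binom{g-1}k$ for $1\le k\le g-1$. Then $Z<N^g$, and $C$ is strictly larger than (1). Table II gives three instances.

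| $(K,M,N)$ | Expression (1) | Capacity |
|---|---|---|
| $(5,1,2)$ | $4/7\approx0.571$ | $23/38\approx0.605$ |
| $(7,1,2)$ | $8/15\approx0.533$ | $91/166\approx0.548$ |
| $(7,2,3)$ | $9/13\approx0.692$ | $41/57\approx0.719$ |

*Table II. Some values of the capacity.*

A scheme is *$T$-private* if the joint law of the queries to any $T$ servers does not depend on the request. Section VI proves the following extension.

**Theorem 4 (Colluding servers).** Let $N\ge2T$, and define $Z$ by (3) with $c=N/T-1$. Every $T$-private scheme with $\epsilon=0$ satisfies
$$R\le\frac{1-T/N}{1-1/Z}.$$
The bound is attained when the side information is uniform and $M+1$ divides $K$.

## IV. Proof of the Outer Bound in Theorem 1

We first replace the scheme by a family of monotone set functions. The theorem then follows from a lemma that does not mention entropy.

### A. Reduction to set functions

A *view* is a pair $v=(n,q)$ consisting of a server and a query. Its answer is the random variable $A_v=\phi_n(q,W_{\mathcal K})$. For $J\subseteq\mathcal K$, define
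$$h_v(J)=\frac Lc-H(A_v\mid W_J).$$
These functions are uniformly bounded and nondecreasing in $J$, and $h_v(\mathcal K)=L/c$. Note that $h_v(\emptyset)$ may be negative.

Fix a request $x$, a set $s\not\ni x$, and queries $q=(q_1,\dots,q_N)$. Write $v_n=(n,q_n)$ and
$$e(x,s,q)=H(W_x\mid A_{v_1},\dots,A_{v_N},W_s).$$
For every $n$ and every $J$ with $s\subseteq J\subseteq\mathcal K\setminus\{x\}$,
$$\begin{aligned}
L-e(x,s,q)&\overset{(a)}{\le} I(W_x;A_{v_1},\dots,A_{v_N}\mid W_J)\\
&\overset{(b)}{\le} I(W_x;A_{v_n}\mid W_J)+\sum_{m\ne n}H(A_{v_m}\mid W_J).
\end{aligned}$$
Here (a) holds because $H(W_x\mid W_J)=L$ and $s\subseteq J$. Step (b) is the chain rule followed by subadditivity. The last sum has $c$ terms, so the inequality can be rewritten as
$$h_{v_n}(J\cup\{x\})-h_{v_n}(J)\ge\sum_{m\ne n}h_{v_m}(J)-e(x,s,q). \tag{6}$$

Now run the scheme with request $x$, and independently choose a uniform ordered pair $(n,n')$ of distinct servers. Let $p_x$ be the law of $(V,S,V')$, where $V=(n,Q_n)$ and $V'=(n',Q_{n'})$. This law is symmetric in $V$ and $V'$. By privacy, the law $\mu$ of $V$ does not depend on $x$.

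Let $e_x(v,s)$ be the conditional mean of $e(x,S,Q)$ given $V=v$ and $S=s$. Averaging (6) under the same conditioning gives
$$h_v(J\cup\{x\})-h_v(J)\ge c\,\mathbb E_{p_x}\big[h_{V'}(J)\mid V=v,S=s\big]-e_x(v,s) \tag{7}$$
whenever $p_x(v,s)>0$ and $s\subseteq J\subseteq\mathcal K\setminus\{x\}$. The messages are independent of $(X,S,Q)$, so (2) gives $\mathbb E_{p_x}[e_x(V,S)]\le\epsilon L$.

**Lemma 1.** Let $c>0$, and let $\mu$ be a distribution on a countable set of views. For each $x\in\mathcal K$, let $p_x$ be the law of a triple $(V,S,V')$ with $S\subseteq\mathcal K\setminus\{x\}$ and $|S|\le M$. Let $h_v$ be uniformly bounded real functions on the subsets of $\mathcal K$. Suppose that:

1. $p_x(v,s,v')=p_x(v',s,v)$, and $V$ has law $\mu$ under every $p_x$;
2. every $h_v$ is nondecreasing, with $h_v(\mathcal K)=b$;
3. inequality (7) holds for some functions $e_x\ge0$ with $\mathbb E_{p_x}[e_x(V,S)]\le\delta$.

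Then $\bar h:=\sum_v\mu(v)h_v(\emptyset)$ satisfies
$$Z\,\bar h\le b+\gamma\delta .$$

In our case $b=L/c$ and $\delta=\epsilon L$, while
$$\bar h=\frac Lc-\frac1N\sum_nH(A_n\mid Q_n).$$
By (5) we have $Z\ge N$, so Lemma 1 gives the second inequality of Theorem 1. The first holds because $H(A_n\mid Q_n)\le\mathbb E[\ell_n(Q_n)]$. It remains to prove the lemma.

### B. Construction of the layers

The plan is to expand $h_v(\mathcal K)$ into increments, use (7) to pass from an increment to a neighboring view, and repeat. Each view reached after $k$ steps contributes its value $h_v(\emptyset)$. This value can have either sign, so a lower bound on how often a view is reached is not enough. We will discard increments in such a way that every view is reached with weight exactly $Z_k\mu(v)$.

*Paths.* For $\mathbf x=(x_1,\dots,x_k)\in\mathcal K^k$, let $\mathbb P_{\mathbf x}$ be the law of the following experiment.

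- Draw $V_0$ from $\mu$.
- For $j=1,\dots,k$, draw $(S_j,V_j)$ from $p_{x_j}(\cdot,\cdot\mid V_{j-1})$.
- Independently, draw a uniformly random total order $\prec$ on $\mathcal K$.

By the first hypothesis of Lemma 1, every $V_j$ has law $\mu$. The path can also be generated backwards:
$$\mu(v_0)\prod_{j=1}^kp_{x_j}(s_j,v_j\mid v_{j-1})=\mu(v_k)\prod_{j=1}^kp_{x_j}(s_j,v_{j-1}\mid v_j). \tag{8}$$

*Padded sets.* Put $B_j=S_j\cup\{x_j\}$. These blocks may overlap, in which case their union is smaller than the layer size. The next lemma restores the sizes on all intervals at once. It is proved in Appendix A.

**Lemma 2.** There is a deterministic rule that assigns to any sets $B_1,B_2,\ldots\subseteq\mathcal K$ of size at most $M+1$ a family of sets $U_{i,j}\subseteq\mathcal K$, $i\le j$, with the following properties. We use the convention $U_{j+1,j}=\emptyset$.

1. $U_{i,j}$ depends only on $B_i,\dots,B_j$, and contains all of them.
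2. $|U_{i,j}|=w_{j-i+1}$.
3. $U_{i,j}\supseteq U_{i+1,j}\cup U_{i,j-1}$.

*Retained paths.* Let $E_0$ be the sure event. For $k\ge1$, let $E_k$ be the event that, for every $j=1,\dots,k$,
$$x_j\notin U_{j+1,k}\quad\text{and}\quad x_j\text{ is the }\prec\text{-largest element of }U_{j,k}. \tag{9}$$
For fixed $\mathbf x$, this event is determined by $\prec$ and $S_1,\dots,S_k$. Put $J_0=\mathcal K$, and $J_k=\{i:i\prec x_k\}$ for $k\ge1$.

The next lemma says that these events are nested and have exactly the required mass. It is proved in Appendix B.

**Lemma 3.**

1. If $E_{k+1}$ occurs, then $E_k$ occurs, $x_{k+1}\in J_k$, and $S_{k+1}\subseteq J_{k+1}$.
2. For $0\le k\le g$ and every $v$ with $\mu(v)>0$,
$$c^k\sum_{\mathbf x\in\mathcal K^k}\mathbb P_{\mathbf x}(E_k\mid V_k=v)=Z_k .$$
3. $E_{g+1}$ never occurs.

**Example 2.** Let $K=5$, $M=1$, $\mathbf x=(3,2)$ and $S_1=S_2=\{1\}$. Then $U_{2,2}=\{1,2\}$, and $B_1\cup B_2=\{1,2,3\}$ is padded to $U_{1,2}=\{1,2,3,4\}$. The path is retained with probability $\frac14\cdot\frac12$, just like a path with disjoint blocks. Without padding the probability would be $\frac13\cdot\frac12$, and views that lead to overlapping blocks would be counted too often.

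### C. Proof of Lemma 1

For $0\le k\le g+1$, define
$$\Phi_k=c^k\sum_{\mathbf x\in\mathcal K^k}\mathbb E_{\mathbf x}\big[\mathbf 1_{E_k}\,h_{V_k}(J_k)\big].$$
Then $\Phi_0=b$, and $\Phi_{g+1}=0$ by Lemma 3(3).

Let
$$\Delta_v(x)=h_v(\{i:i\preceq x\})-h_v(\{i:i\prec x\}),$$
which is nonnegative by monotonicity. The set $J_k$ is an initial segment of $\prec$, so
$$h_v(J_k)=h_v(\emptyset)+\sum_{x\in J_k}\Delta_v(x). \tag{10}$$
For $0\le k\le g$, we obtain
$$\begin{aligned}
\Phi_k&\overset{(a)}{=}Z_k\bar h+c^k\sum_{\mathbf x\in\mathcal K^{k+1}}\mathbb E_{\mathbf x}\big[\mathbf 1_{E_k}\mathbf 1\{x_{k+1}\in J_k\}\,\Delta_{V_k}(x_{k+1})\big]\\
&\overset{(b)}{\ge}Z_k\bar h+c^k\sum_{\mathbf x\in\mathcal K^{k+1}}\mathbb E_{\mathbf x}\big[\mathbf 1_{E_{k+1}}\Delta_{V_k}(x_{k+1})\big]\\
&\overset{(c)}{\ge}Z_k\bar h+c^k\sum_{\mathbf x\in\mathcal K^{k+1}}\mathbb E_{\mathbf x}\big[\mathbf 1_{E_{k+1}}\big(c\,h_{V_{k+1}}(J_{k+1})-e_{x_{k+1}}(V_k,S_{k+1})\big)\big]\\
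&\overset{(d)}{\ge}Z_k\bar h+\Phi_{k+1}-c^kK^{k+1}\delta .
\end{aligned}$$
The steps are justified as follows.

(a) We substitute (10) and apply Lemma 3(2) to the term $h_{V_k}(\emptyset)$. Appending a step to a path does not change the law of its first $k$ steps.

(b) This follows from Lemma 3(1) and $\Delta_v\ge0$.

(c) Condition on $\prec$ and on $(V_0,S_1,\dots,V_k,S_{k+1})$. This determines $E_{k+1}$ and $J_{k+1}$, and leaves $V_{k+1}$ with law $p_{x_{k+1}}(\cdot\mid V_k,S_{k+1})$. On $E_{k+1}$ we have $S_{k+1}\subseteq J_{k+1}\subseteq\mathcal K\setminus\{x_{k+1}\}$. Hence (7) applies with $J=J_{k+1}$, and its left side is $\Delta_{V_k}(x_{k+1})$.

(d) The pair $(V_k,S_{k+1})$ has the law of $(V,S)$ under $p_{x_{k+1}}$, and $e_{x_{k+1}}\ge0$. So each of the $K^{k+1}$ error terms has mean at most $\delta$.

Summing over $k=0,\dots,g$ gives $b\ge Z\bar h-\gamma\delta$. This proves Lemma 1, and with it Theorem 1. ∎

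## V. Inner Bound in Theorem 2

The scheme below is that of [5], written in terms of the layer masses.

**Answers.** Split each message $W_i$ into $c=N-1$ pieces $W_{i,1},\dots,W_{i,c}$ of $L/c$ bits. A query consists of a set $U\subseteq\mathcal K$ and a label $j_i\in\{1,\dots,c\}$ for each $i\in U$. The answer is $\bigoplus_{i\in U}W_{i,j_i}$, and nothing is sent if $U=\emptyset$.

**Queries.** Given the request $x$ and the set $S$, the user proceeds as follows.

1. Choose $k\in\{0,\dots,g-1\}$ with probability $Ny_k/Z$. These probabilities sum to one by (5).
2. Choose $U'$ uniformly among the sets of size $w_{k+1}$ that contain $S\cup\{x\}$.
3. Choose $S'$ uniformly among the subsets of $S$ of size $w_{k+1}-w_k-1$, a number between $0$ and $M$. Put $U=U'\setminus(S'\cup\{x\})$, so that $|U|=w_k$.
4. Draw independent uniform labels $j_i$ for all $i\ne x$.
5. Send $U$ with its labels to a uniformly chosen server. Send $U'$ with its labels to each of the other $c$ servers, assigning them the $c$ values of $j_x$ by a uniform bijection.

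**Decodability.** Add the answer to $U$ to an answer to $U'$. The result is $W_{x,j_x}$ plus pieces of messages in $S'$, which the user knows. The user thus recovers all $c$ pieces of $W_x$.

**Privacy.** Fix a server and a request $x$. The set it receives has size $w_k$ and omits $x$ with probability
$$\frac{y_k}Z=\frac{Z_k}Z\Big(1-\frac{w_k}K\Big).$$
For $k\ge1$, the set has size $w_k$ and contains $x$ with probability
$$\frac{c\,y_{k-1}}Z=\frac{Z_k}Z\cdot\frac{w_k}K,$$
by (4). Since $S$ is uniform, the law of the set is invariant under the permutations of $\mathcal K$ that fix $x$. Hence each set of size $w_k$ has probability $Z_k\big/\big(Z\binom K{w_k}\big)$, whether or not it contains $x$. Given the set, the labels are independent and uniform. So the law of the query does not depend on $x$.

**Rate.** A server is silent with probability $1/Z$, and otherwise sends $L/c$ bits. Thus $D=\frac{NL}{N-1}(1-1/Z)$, which proves Theorem 2. ∎

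## VI. Proof of Theorem 4 for Colluding Servers

### A. Converse

Let $c=N/T-1$. A view $v$ is now a set $\mathcal T$ of $T$ servers together with their queries, and $A_v$ is the tuple of their answers. Define $h_v(J)=L/c-H(A_v\mid W_J)$ as before.

Let $V$ and $V'$ be the views of a uniform ordered pair of disjoint sets of $T$ servers. Such pairs exist because $N\ge2T$. By $T$-privacy, the first hypothesis of Lemma 1 holds. The second holds with $b=L/c$.

For the third, fix $x$, $s$ and queries that occur together with positive probability, and let $s\subseteq J\subseteq\mathcal K\setminus\{x\}$. Write $A_{\mathcal T}$ for the answers of the servers in $\mathcal T$ to these fixed queries. As in Section IV-A,
$$L\le I(W_x;A_{\mathcal T}\mid W_J)+H(A_{\mathcal T^c}\mid W_J).$$
Han's inequality [12] states that the joint entropy of $m\ge T$ variables is at most $m/T$ times the average joint entropy of their $T$-subsets. With $m=N-T$, it gives
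$$H(A_{\mathcal T^c}\mid W_J)\le c\,\mathbb E_{\mathcal T'}\big[H(A_{\mathcal T'}\mid W_J)\big],$$
where $\mathcal T'$ is a uniform $T$-subset of $\mathcal T^c$. Averaging over the queries, given $V=v$ and $S=s$, yields (7) with $e_x=0$.

Subadditivity gives $\bar h\ge L/c-TD/N$, and Lemma 1 gives $\bar h\le L/(cZ)$. Together these give
$$\frac DL\ge\frac{1-1/Z}{1-T/N}.$$

### B. Achievability

Suppose $\kappa$ is an integer, so that $Z=(N/T)^\kappa$ by (5). Following [3], the user sends to all servers a uniformly random partition of $\mathcal K$ into parts of size $M+1$, one of which is $S\cup\{x\}$. For uniform side information, the law of this partition does not depend on $x$.

The sums of the messages in the parts are $\kappa$ independent uniform messages. Sun and Jafar [13] give a $T$-private scheme that retrieves one of $\kappa$ such messages exactly, at rate $(1-T/N)/(1-(T/N)^\kappa)$. The user applies it to retrieve the sum that contains $W_x$, and then subtracts the side information. ∎

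For $T\ge2$, we do not know whether Theorem 4 is tight when $M+1$ does not divide $K$.

## Appendix A: Proof of Lemma 2

To *pad* a set to size $w$ means to add the numerically smallest unused elements of $\mathcal K$ until its size is $w$. This operation does not involve $\prec$. We define the sets by induction on the length $r=j-i+1$.

For $r=1$, let $U_{i,i}$ be $B_i$ padded to size $w_1=M+1$.

For $r\ge2$, the sets $U_{i,j-1}$ and $U_{i+1,j}$ both have size $w_{r-1}$. Both contain $U_{i+1,j-1}$, which has size $w_{r-2}$. Hence
$$|U_{i,j-1}\cup U_{i+1,j}|\le\min\{K,\;2w_{r-1}-w_{r-2}\}\le\min\{K,\;w_{r-1}+M+1\}=w_r .$$
Let $U_{i,j}$ be this union padded to size $w_r$. All three properties follow by induction. ∎

## Appendix B: Proof of Lemma 3

*Part 1.* Suppose $E_{k+1}$ occurs, and let $j\le k$. By Lemma 2,
$$U_{j+1,k}\subseteq U_{j+1,k+1}\qquad\text{and}\qquad x_j\in U_{j,k}\subseteq U_{j,k+1}.$$
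So $x_j\notin U_{j+1,k}$, and $x_j$ is the largest element of $U_{j,k}$. Thus $E_k$ occurs.

For $k=0$, the claim $x_{k+1}\in J_k$ is trivial. For $k\ge1$, we have $x_{k+1}\in U_{k+1,k+1}\subseteq U_{k,k+1}$. The element $x_k$ is the largest in $U_{k,k+1}$ and lies outside $U_{k+1,k+1}$. Hence $x_{k+1}\prec x_k$.

Finally, $x_{k+1}$ is the largest element of $U_{k+1,k+1}\supseteq S_{k+1}$, and $x_{k+1}\notin S_{k+1}$. Hence $S_{k+1}\subseteq J_{k+1}$.

*Part 2.* The case $k=0$ is trivial. For $k\ge1$, let $F_j$ be the event $x_j\notin U_{j+1,k}$. These events do not involve $\prec$.

Fix a path on which $F_1,\dots,F_k$ all hold. Then $x_j\in U_{j,k}$ and $U_{j+1,k}\subseteq U_{j,k}\setminus\{x_j\}$ for every $j$. The element $x_1$ is the largest in $U_{1,k}$ with probability $1/w_k$. Given this, the order induced on $U_{2,k}$ is still uniform, so $x_2$ is its largest element with probability $1/w_{k-1}$, and so on. Therefore
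$$\mathbb P_{\mathbf x}(E_k\mid V_k=v)=\frac{\mathbb P_{\mathbf x}(F_1\cap\dots\cap F_k\mid V_k=v)}{w_1w_2\cdots w_k}. \tag{11}$$

By (8), given $V_k=v$, the law of $(S_{j+1},\dots,S_k)$ does not depend on $x_1,\dots,x_j$. These sets, together with $x_{j+1},\dots,x_k$, determine $U_{j+1,k}$ and the events $F_{j+1},\dots,F_k$. Whatever they are, exactly $K-w_{k-j}$ values of $x_j$ satisfy $F_j$. Summing first over $x_1$, then over $x_2$, and so on, we get
$$\sum_{\mathbf x\in\mathcal K^k}\mathbb P_{\mathbf x}(F_1\cap\dots\cap F_k\mid V_k=v)=\prod_{j=1}^k(K-w_{k-j}).$$
With (11) and (3), this proves the claim.

*Part 3.* The event $E_{g+1}$ requires $x_1\notin U_{2,g+1}$. This is impossible, because $|U_{2,g+1}|=w_g=K$. ∎
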